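\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\pp{\mathfrak p}
\newcommand\A{\mathbb A}
\newcommand\F{\mathbb F}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ab{\mathrm{ab}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

\begin{document}

\title[Bost-Connes systems]{Bost-Connes systems associated with arbitrary sets of primes}
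\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev and Rustad determined the KMS-states, and the factors they generate, for the Bost-Connes system of an abelian extension $L$ of a function field $K$ with a finite set $S$ of primes removed. We solve these problems at all inverse temperatures $\beta>0$ for every global field and every set $S$. The extremal KMS$_\beta$-states form a principal homogeneous space over $\Gal(L\cap K_\beta/K)$ for an explicit field $K_\beta$, and every increasing family $(K_\beta)_{0<\beta\le1}$ occurs. The corresponding factor is always either of type I$_\infty$ or an ITPFI$_2$ factor of type III, and for given $K$, $L$ and $\beta$ we characterize the factors that arise. For a number field and $\beta<1$ every ITPFI$_2$ factor of type III arises, while for $\beta=1$ the $T$-invariant of a type III factor that arises has Hausdorff dimension zero. If the complement of $S$ has positive upper density and $\beta\le1$, the type is III$_1$ for number fields and III$_{q^{-\beta n}}$ for function fields, where $n$ is the degree over $\F_q$ of the constant field of $LK_\beta$.
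\end{abstract}

\maketitle

\section*{Introduction}

The system of Bost and Connes~\cite{BC} has a single phase transition, at $\beta=1$. For $\beta>1$ its extremal equilibrium states are of type I and are permuted freely and transitively by $\Gal(\Q^\ab/\Q)$, and for $0<\beta\le1$ there is one equilibrium state, of type III$_1$. The systems of Ha and Paugam~\cite{HP} for number fields behave in the same way~\cite{LLN,N2}. For a function field $K$ with constant field $\F_q$, Neshveyev and Rustad~\cite{NR} unified the constructions of Jacob~\cite{Ja} and Consani-Marcolli~\cite{CM} by introducing a system $(A_{L,S},\sigma)$ for every abelian extension $L/K$ and every finite set $S$ of primes. They proved that for $0<\beta\le1$ it has a unique KMS$_\beta$-state, which generates an ITPFI factor of type III$_{q^{-\beta n}}$, where $n$ is the degree of the constant field of $L$ over $\F_q$. The flows of weights that they found are almost periodic. By a later theorem of Berendschot and Vaes~\cite{BV} their factors are therefore ITPFI$_2$, that is, infinite tensor products of $2\times2$ matrix algebras.

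The definition of $(A_{L,S},\sigma)$ makes sense for any global field and any set $S$. The proofs, however, depend on equidistribution of the primes outside $S$, which is lost when $S$ is infinite. The closest work on infinite $S$ known to us is that of Boca and Zaharescu~\cite{BZ}, whose factors correspond to $L=K=\Q$. In this case there is no Galois group and the factors are ITPFI by construction. Boca and Zaharescu showed that all types III$_\lambda$ occur and that the factors are ITPFI$_2$ for $\beta>1/2$, and they obtained partial results on which subgroups of $\R$ occur as $T$-invariants for a given $\beta$. This leaves two questions. What becomes of the theorems of~\cite{NR} when $S$ is arbitrary? Exactly which factors can be obtained?

\smallskip

In Section~\ref{sphase} we classify the KMS$_\beta$-states for all $\beta>0$. Let $K_\beta$ be the union of the finite abelian extensions $E/K$ such that the sum of $N(\pp)^{-\beta}$ over the primes $\pp\notin S$ that do not split completely in $E$ is finite. Then $\Gal(L\cap K_\beta/K)$ acts freely and transitively on the extremal KMS$_\beta$-states. After a change of coordinates this follows by the character argument of \cite{N1,LLN,NR}. We also show that monotonicity is the only restriction on the family $(K_\beta)_{0<\beta\le1}$.

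\smallskip

In Section~\ref{stype} we describe the flow of weights of an extremal KMS$_\beta$-state as the tail boundary of a random walk and compute the $T$-invariant. We then show that the type formulas of \cite{NR,N2} hold as soon as the complement of $S$ has positive upper density, provided $L$ is replaced by $LK_\beta$. No equidistribution of the remaining primes is assumed.

\smallskip

In Section~\ref{spoisson} we prove that the type III factors we get are ITPFI$_2$, with no assumption on $S$. The flows are no longer almost periodic, and the Galois group presents a real difficulty, since in general even a two-point extension of the flow of weights of an ITPFI factor need not come from an ITPFI factor~\cite{GH}. We use that the local distributions are compound Poisson. This implies that every Galois symmetry of the flow is a strong limit of averages of time shifts, and we show that such averages can be substituted for the symmetries in the random walk without changing its boundary.

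\smallskip

In Section~\ref{srange} we apply the same substitution to spread a given random walk so thinly that its steps can be matched with primes. This answers the second question. For $\beta<1$ the type III factors that occur are all the ITPFI$_2$ factors of type III, subject in the function field case to an obvious condition on the $T$-invariant. For $\beta=1$ there is exactly one further condition, a recurrence property of the flow of weights, and it is not automatic.

\smallskip

The Appendix contains the facts about tail boundaries that we use. The framework is due to Connes and Woods~\cite{CW2}. An essential external input is the description of the flows of weights of ITPFI$_2$ factors by compound Poisson distributions, proved by Berendschot and Vaes~\cite{BV} following Giordano-Skandalis~\cite{GS} and Giordano-Handelman~\cite{GH}.

\bigskip

\section{Systems associated with sets of primes}\label{sphase}

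Let $K$ be a global field. By a prime we mean a non-archimedean place $\pp$. We write $K_\pp$ for the completion, $\OO_\pp$ for its ring of integers and $N(\pp)$ for the order of the residue field, and we fix a uniformizer $\pi_\pp$. If $K$ is a function field, its constant field is denoted by $\F_q$.

Let $S$ be any set of primes with nonempty complement $P$. Let $L/K$ be an abelian extension, finite or infinite, with Galois group $G$ and Artin map $r_{L/K}$. We recall the construction of~\cite{NR}. Put $\A_S=\prod'_{\pp\in P}K_\pp$ and $\OO_S=\prod_{\pp\in P}\OO_\pp$. The group $\A_S^*$ acts on $G\times\A_S$ by $a(g,y)=(gr_{L/K}(a)^{-1},ay)$. Hence $\D_S=\A_S^*/\OO_S^*$, which is the free abelian group on $P$, acts on $X_{L,S}=(G\times\A_S)/\OO_S^*$. This space contains the compact open set $Y_{L,S}=(G\times\OO_S)/\OO_S^*$, and
$$
A_{L,S}=1_{Y_{L,S}}(C_0(X_{L,S})\rtimes\D_S)1_{Y_{L,S}},\qquad \sigma_t(fu_D)=N(D)^{it}fu_D.
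$$
The group $G$ acts on this system by translation in the first coordinate.

Fix $\beta>0$ and put
$$
g_\pp=r_{L/K}(\pi_\pp),\qquad \ell_\pp=\beta\log N(\pp),\qquad x_\pp=N(\pp)^{-\beta}=e^{-\ell_\pp}.
$$
Call a set of primes \emph{$\beta$-small} if the sum of $x_\pp$ over it is finite. Consider the finite abelian extensions $E/K$ such that the primes in $P$ that do not split completely in $E$ form a $\beta$-small set. This class is closed under composita and subextensions. Denote its union by $K_\beta$, and put
$$
H=\Gal(L/L\cap K_\beta).
$$
A character $\chi$ of $G$ has finite order and is ramified at finitely many primes. It is therefore trivial on $H$ if and only if $\{\pp\in P\mid\chi(g_\pp)\ne1\}$ is $\beta$-small.

\begin{theorem}\label{tphase}
For every $\beta>0$ there is a $G$-equivariant affine bijection between the KMS$_\beta$-states of $(A_{L,S},\sigma)$ and the probability measures on $G/H=\Gal(L\cap K_\beta/K)$. In particular, this group acts freely and transitively on the extremal KMS$_\beta$-states. If $P$ is $\beta$-small, these states are of type I$_\infty$.
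\end{theorem}

For finite $S$ we have $K_\beta=K$ if $\beta\le1$, by the Chebotarev density theorem, and $K_\beta=K^\ab$ if $\beta>1$. This is the phase transition of \cite[Theorem~1.1]{NR}.

\begin{lemma}\label{lh}
There are elements $h_\pp\in H$, $\pp\in P$, such that for every open subgroup $U\subset G$ the set $\{\pp\in P\mid g_\pp h_\pp^{-1}\notin U\}$ is $\beta$-small.
\end{lemma}

\bp
Let $G=U_0\supset U_1\supset\dots$ be open subgroups with trivial intersection. If $g_\pp\in H$, put $h_\pp=g_\pp$. Otherwise take the largest $i$ such that $g_\pp\in HU_i$ and choose $h_\pp\in H\cap g_\pp U_i$. Then, for every $i$, we have $g_\pp h_\pp^{-1}\in U_i$ unless $g_\pp\notin HU_i$. The latter happens on a $\beta$-small set, because $G/HU_i$ has only finitely many characters.
\ep

We fix such elements $h_\pp$. Extending characters from $H$ to $G$, we see that
\begin{equation}\label{egen}
\{\pp\in P\mid\chi(h_\pp)\ne1\}\ \text{is not $\beta$-small for any nontrivial character $\chi$ of $H$.}
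\end{equation}

\bp[Proof of Theorem~\ref{tphase}]
A KMS$_\beta$-state defines a probability measure $\mu$ on $Y_{L,S}$ such that
\begin{equation}\label{escale}
\mu(\pp Z)=x_\pp\mu(Z)\quad\text{for all}\ \pp\in P\ \text{and Borel}\ Z\subset Y_{L,S}.
\end{equation}
The set of points with vanishing $\pp$-coordinate is mapped onto itself by $\pp$, so it is null for any such measure. Outside the union of these sets the stabilizers in $\D_S$ are trivial. Hence the KMS$_\beta$-states correspond bijectively to the probability measures satisfying~\eqref{escale}, see \cite[Theorem~1.3]{N3}.

Put $\Omega=\Z_+^P$, where $\Z_+=\{0,1,\dots\}$. The map $(g,v)\mapsto(g,(\pi_\pp^{v_\pp})_\pp)$ is a Borel isomorphism of $G\times\Omega$ onto the set of points of $Y_{L,S}$ with no vanishing coordinate. In these coordinates $\pp(g,v)=(gg_\pp^{-1},v+\pp)$, where $v+\pp$ is obtained by increasing $v_\pp$ by one. By~\eqref{escale} the image of $\mu$ on $\Omega$ is the product $\nu$ of the geometric distributions $k\mapsto(1-x_\pp)x_\pp^k$.

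Since $\nu(v_\pp\ne0)=x_\pp$, Lemma~\ref{lh} and the Borel-Cantelli lemma show that the product $u(v)=\prod_\pp(g_\pp h_\pp^{-1})^{v_\pp}$ converges in $G$ for almost every $v$. Taking $gu(v)$ as the new first coordinate, we bring the action to the form
\begin{equation}\label{eaction}
\pp(g,v)=(gh_\pp^{-1},v+\pp).
\end{equation}
Now $\tau\times\nu$ satisfies~\eqref{escale} for every $H$-invariant probability measure $\tau$ on $G$. We claim that there are no other solutions.

Disintegrate $\mu$ over $\nu$ into measures $\mu_v$ on $G$. For a character $\chi$ of $G$ put $F(v)=\int\chi\,d\mu_v$ and $z_\pp=\overline{\chi(h_\pp)}$. By~\eqref{escale} we have $F(v+\pp)=z_\pp F(v)$ almost everywhere. So, for every finite $I\subset P$,
$$
F(v)=F_I(v)\prod_{\pp\in I}z_\pp^{v_\pp},
$$
where $|F_I|\le1$ and $F_I$ does not depend on the coordinates in $I$. If $\chi$ is trivial on $H$, then $F$ is constant by the zero-one law. Otherwise we use the identity
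\begin{equation}\label{egeom}
\Big|\int z^{v_\pp}d\nu\Big|^{-2}=1+\frac{x_\pp|1-z|^2}{(1-x_\pp)^2}\qquad(|z|=1).
\end{equation}
The numbers $z_\pp$ take finitely many values, so by \eqref{egen} the product $\prod_\pp|\int z_\pp^{v_\pp}d\nu|$ diverges to zero. Letting $I$ increase to $P$, we conclude that $F$ is orthogonal to every bounded function of finitely many coordinates, that is, $F=0$. Thus $\mu_v$ is $H$-invariant and essentially independent of $v$, as claimed.

If $P$ is $\beta$-small, then $H$ is trivial and $\nu$ is concentrated on the finitely supported sequences. An extremal measure is then concentrated on one infinite orbit, so the state is of type I$_\infty$.
\ep

The field $K_\beta$ increases with $\beta$ and equals $K^\ab$ for $\beta>1$. Nothing more can be said in general.

\begin{proposition}\label{pdiagram}
Let $(F_\beta)_{0<\beta\le1}$ be abelian extensions of $K$ such that $F_\beta\subset F_{\beta'}$ for $\beta\le\beta'$. Then there is a set $S$ such that $K_\beta=F_\beta$ for all $0<\beta\le1$.
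\end{proposition}

\bp
Enumerate the characters $\chi_1,\chi_2,\dots$ of $\Gal(K^\ab/K)$. Let $J_i$ be the set of $\beta$ such that $\chi_i$ is nontrivial on $\Gal(K^\ab/F_\beta)$. It is an initial segment of $(0,1]$. Let $b_i$ be its supremum, with $b_i=0$ if $J_i$ is empty. We need a set $P$ such that $\{\pp\in P\mid\chi_i(g_\pp)\ne1\}$ is $\beta$-small exactly when $\beta\notin J_i$. If all the $J_i$ are empty, any finite $P$ will do.

Otherwise choose pairs $(i_j,\beta_j)$, $j\ge1$, with $\beta_j\in J_{i_j}$, such that for all $i$ and $\beta\in J_i$ there are infinitely many $j$ with $i_j=i$ and $\beta_j\ge\beta$. Take $\gamma_j\in\Gal(K^\ab/F_{\beta_j})$ with $\chi_{i_j}(\gamma_j)\ne1$. Take $X_j\ge2^j$ such that $X_j^{b_i-\beta_j}\ge2^j$ for all $i\le j$ with $b_i>\beta_j$. By the Chebotarev density theorem there are disjoint finite sets $P_j$ of primes of norm at least $X_j$ such that
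$$
\chi_i(g_\pp)=\chi_i(\gamma_j)\ \ \text{for}\ \pp\in P_j,\ i\le j,\qquad\text{and}\qquad1\le\sum_{\pp\in P_j}N(\pp)^{-\beta_j}\le2.
$$
Put $P=\bigcup_jP_j$. For $\beta\in J_i$ the required divergence follows from the choice of the pairs. Let $\beta\notin J_i$, so that $\beta\ge b_i$. If $j\ge i$ and $\chi_i(\gamma_j)\ne1$, then $\beta_j\in J_i$. Hence $\beta_j<\beta$ and $\sum_{\pp\in P_j}N(\pp)^{-\beta}\le2X_j^{\beta_j-\beta}$. This is at most $2^{1-j}$ if $\beta=b_i$ and at most $2^{1-j(\beta-b_i)}$ if $\beta>b_i$. In both cases the sum over such $j$ converges.
\ep

For example, index infinitely many independent quadratic extensions of $K$ by the rational numbers in $(0,1)$, and let $F_\beta$ be generated by those of index less than $\beta$. For $L=K^\ab$ we get a system in which the symmetry groups of the extremal KMS$_\beta$-states, $0<\beta\le1$, are pairwise distinct.

\bigskip

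\section{Types of the extremal KMS-states}\label{stype}

By Theorem~\ref{tphase} all extremal KMS$_\beta$-states generate isomorphic factors. We denote this factor by $M_{L,S}^\beta$. It is the von Neumann algebra of the equivalence relation generated by~\eqref{eaction} on $H\times\Omega$, equipped with the product of the Haar measure and $\nu$. It is injective, as $\D_S$ is abelian. In this section and the next we assume that $P$ is not $\beta$-small, so $\beta\le1$.

We say that $P$ has positive upper density if
$$
\limsup_{X\to\infty}\Big(\sum_{\pp\in P,\ N(\pp)\le X}N(\pp)^{-1}\Big)\Big/\Big(\sum_{N(\pp)\le X}N(\pp)^{-1}\Big)>0.
$$
By partial summation this is the case whenever $P$ is not of Dirichlet density zero. Such a set is not $\beta$-small for any $\beta\le1$.

\begin{theorem}\label{ttype}
Assume that $P$ is not $\beta$-small. Then $M^\beta_{L,S}$ is of type III, and
\begin{equation}\label{eT}
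T(M^\beta_{L,S})=\Big\{t\in\R\ \Big|\ \sum_{\pp\in P}\frac{|1-\chi(g_\pp)N(\pp)^{i\beta t}|^2}{N(\pp)^{\beta}}<\infty\ \text{for some}\ \chi\in\hat G\Big\}.
\end{equation}
If $P$ has positive upper density, then the following holds.
\enu{i} If $K$ is a number field, $M^\beta_{L,S}$ is of type III$_1$.
\enu{ii} If $K$ is a function field, let $\F$ be the algebraic closure of $\F_q$ in $LK_\beta$ and $n=[\F:\F_q]\in\N\cup\{+\infty\}$. Then $M^\beta_{L,S}$ is of type III$_{q^{-\beta n}}$. Its flow of weights is the suspension, with constant ceiling $\beta\log q$, of the translation by the Frobenius element on $\Gal(\F/\F_q)$.
\end{theorem}

We start by identifying the flow of weights for arbitrary $S$. As in \cite[Section~2]{NR}, it is the flow induced by $s\mapsto s+t$ on the space $B$ of ergodic components of the equivalence relation on $\R\times H\times\Omega$ generated by
$$
(s,h,v)\sim(s-\ell_\pp,hh_\pp^{-1},v+\pp).
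$$
The whole group $\R\times H$ acts on $B$, and $B_K=B/H$ is the flow of weights of $M^\beta_{K,S}$.

For a finite positive measure $\eta$ denote by $\E(\eta)=e^{-\|\eta\|}\sum_{k\ge0}\eta^{*k}/k!$ the corresponding compound Poisson distribution. Since $(1-x)/(1-xz)=\exp\sum_{k\ge1}x^k(z^k-1)/k$, the distribution of $(v_\pp\ell_\pp,h_\pp^{v_\pp})$ is $\E(\eta_\pp)$, where
\begin{equation}\label{elevy}
\eta_\pp=\sum_{k\ge1}\frac{x_\pp^k}{k}\,\delta_{(k\ell_\pp,h_\pp^k)}.
\end{equation}
By Lemma~\ref{lmackey}, $B$ is the tail boundary of the measures $\E(\eta_\pp)$, $\pp\in P$, on $\R\times H$. The primes can be ordered, and grouped into finite sets, in any way.

Finite measures on $\R\times H$, and in particular on $\R$, act on $L^1(B)$ by convolution. By \emph{strong} convergence of measures we always mean strong convergence of these operators. Call a sequence $\{m_k\}_k$ of compactly supported probability measures on $\R$ \emph{escaping} if $\min\supp m_k\to+\infty$.

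\begin{lemma}\label{lsym}
For every $h\in H$ there is an escaping sequence converging strongly to $\delta_h$. If $\beta=1$, there is an escaping sequence $\{m_k\}_k$ converging strongly to the identity such that
\begin{equation}\label{ethin}
\sup_{t\ge1}t\,m_k([t,t+1])\to0\ \ \text{as}\ \ k\to\infty.
\end{equation}
\end{lemma}

\bp
Let $H_1$ be the set of $h\in H$ for which the first assertion holds. It is a semigroup. It is closed by a diagonal argument, since the strong topology on the contractions of $L^1(B)$ is metrizable. As $H$ is compact, $H_1$ is a closed subgroup once it is nonempty.

Let $H_0$ be the set of $h\in H$ such that $\{\pp\mid h_\pp\in hU\}$ is not $\beta$-small for any open subgroup $U\subset H$. By compactness, $H_0$ meets every clopen set $V\subset H$ such that $\{\pp\mid h_\pp\in V\}$ is not $\beta$-small. So $H_0$ is nonempty, and by~\eqref{egen} it is not contained in the kernel of a nontrivial character. It therefore suffices to show that $H_0^{-1}\subset H_1$.

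Let $h\in H_0$, and let $U_k$ be open subgroups decreasing to the trivial one. Choose finite sets $I_k\subset P$ such that $\ell_\pp\ge k$ and $h_\pp\in hU_k$ for $\pp\in I_k$, and $R_k=\sum_{\pp\in I_k}x_\pp\ge k$. By Lemma~\ref{lpoisson} the measures $\tilde m_k=R_k^{-1}\sum_{\pp\in I_k}x_\pp\delta_{(\ell_\pp,h_\pp)}$ converge strongly to the identity. Their projections $m_k$ to $\R$ form an escaping sequence, and for $f\in L^1(B)$
$$
\|m_k*\delta_h*f-\tilde m_k*f\|\le\sup_{u\in U_k}\|\delta_u*f-f\|\to0.
$$
Thus $m_k\to\delta_{h^{-1}}$ strongly, which proves the first assertion.

If $\beta=1$, the sum of $x_\pp$ over all primes with $\ell_\pp\in[t,t+1]$ is $O(1/t)$. So the sequence $\{m_k\}_k$ just constructed satisfies~\eqref{ethin}. This property is preserved by convolution with a fixed compactly supported measure. Take an escaping sequence $m'_l\to\delta_h$. Then $m'_l*m_{k(l)}$ has the required properties if $k(l)$ grows fast enough.
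\ep

Put $\Lambda=\R$ if $K$ is a number field and $\Lambda=(\beta\log q)\Z$ if $K$ is a function field.

\begin{lemma}\label{lperiodic}
If $P$ has positive upper density, then the kernel $\Lambda_0$ of the action of $\Lambda$ on $B_K$ has finite index in $\Lambda$.
\end{lemma}

\bp
Consider the measure $\sum_{N(\pp)\le X_k}N(\pp)^{-1}\delta_{\ell_\pp}$. Normalize it to a probability measure $u_k$, and define $m_k$ in the same way using only the primes in $P$. For a suitable sequence $X_k\to\infty$ we have $m_k\le Cu_k$ with $C$ independent of $k$. Since $N(\pp)^{-1}\le x_\pp$, Lemma~\ref{lpoisson} shows that $m_k$ converges strongly to the identity on $L^1(B_K)$.

For a number field, the sum of $N(\pp)^{-1}$ over all primes with $\ell_\pp\in[t,t+d)$ is asymptotic to $d/t$ for every $d>0$, by the prime ideal theorem. For a function field, the sum over $\ell_\pp=t$ is asymptotic to $\beta\log q/t$ for $t\in\Lambda$. In both cases it follows that
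\begin{equation}\label{einv}
\|(\delta_s*u_k-u_k)*f\|\to0\ \ \text{for all}\ \ s\in\Lambda
\end{equation}
and all $f\in L^1(\R)$. By property (B3) in the Appendix the same holds for $f\in L^1(B_K)$.

Suppose that $s_1,\dots,s_l\in\Lambda$ lie in distinct cosets of $\Lambda_0$. The fixed point set of an element of $\R$ is invariant under the flow, so by ergodicity the elements $s_i-s_j$, $i\ne j$, act essentially freely. Hence there is a set $W\subset B_K$ of positive measure whose translates $s_iW$ are disjoint. Let $f$ be a probability density supported on $W$. Then $\int_Wm_k*f\to1$, so $\liminf_k\int_Wu_k*f\ge1/C$. By~\eqref{einv} the same bound holds for the integral over each set $s_iW$. Therefore $l\le C$.
\ep

\bp[Proof of Theorem~\ref{ttype}]
The flow of weights of a semifinite factor is the translation flow on $\R$, and on $L^1(\R)$ an escaping sequence cannot converge strongly to the identity. So $M^\beta_{L,S}$ is of type III by Lemma~\ref{lsym}.

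The $T$-invariant is the group of $L^\infty$-eigenvalues of the flow of weights~\cite{CT}. The eigenspaces are one-dimensional by ergodicity, so $H$ acts on each of them by a character. By Lemma~\ref{leigen} and~\eqref{egeom}, the character $(s,h)\mapsto e^{its}\chi(h)$ is an eigenvalue of $\R\times H$ if and only if $\sum_\pp x_\pp|1-\chi(h_\pp)e^{it\ell_\pp}|^2<\infty$. Extending $\chi$ to $G$ and using Lemma~\ref{lh} we get~\eqref{eT}.

Assume now that $P$ has positive upper density. By Lemma~\ref{lperiodic}, $B/H$ is a circle or a point. As $H$ is compact, $\R\times H$ acts essentially transitively on $B$. So $B$ is a compact quotient group of $\R\times H$ on which $\R$ acts ergodically by translations. Such a flow is determined by its eigenvalues. Let $t$ be an eigenvalue, and let $k$ be the order of a character $\chi$ as in~\eqref{eT}. Then \eqref{eT} for $L=K$ shows that $kt$ is an eigenvalue of $B_K$, so $e^{ikts}=1$ for all $s\in\Lambda_0$.

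For a number field we have $\Lambda_0=\R$. Hence $t=0$ and $B$ is a point, which proves (i).

For a function field we conclude that $z=q^{i\beta t}$ is a root of unity. Given any root of unity $z$, let $\omega_z$ be the character of $\Gal(K^\ab/K)$ that takes the value $z^{\deg\pp}$ on the image of $\pi_\pp$. It corresponds to the constant field extension whose degree is the order of $z$. The series in~\eqref{eT} converges if and only if $\chi\omega_z$ is trivial on $\Gal(K^\ab/K_\beta)$. A character $\chi\in\hat G$ with this property exists if and only if $\omega_z$ is trivial on
$$
\Gal(K^\ab/L)\cap\Gal(K^\ab/K_\beta)=\Gal(K^\ab/LK_\beta),
$$
that is, if and only if $\omega_z$ comes from a character of $\Gal(\F/\F_q)$. So $B$ has the same eigenvalues as the suspension flow in (ii). The latter is also an ergodic translation flow on a compact group, hence the two flows are isomorphic. This flow has period $n\beta\log q$ for finite $n$ and is not transitive for infinite $n$, which gives the type.
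\ep

\begin{remark}
For function fields the proof uses only that $B_K$ is periodic. So (ii) holds for every $L$ unless $M^\beta_{K,S}$ is of type III$_0$. In that case $B$ has a non-transitive quotient, and $M^\beta_{L,S}$ is of type III$_0$ for every $L$.
\end{remark}

\begin{remark}
In (ii) it is not enough to assume that the ratio defining the upper density exceeds $\eps(X)$ along a sequence, however slowly $\eps(X)$ tends to zero. Indeed, let $P_k$ be the set of primes whose degree is at most $N_k$ and is divisible by $Q_k$. Given $Q_k$, choose $N_k$ so large that $\sum_{\pp\in P_k}N(\pp)^{-1}\ge k$ and the ratio for $P_k$ at $X=q^{N_k}$ exceeds $k\eps(X)$. Then let $Q_{k+1}$ be a multiple of $Q_k$ larger than $2^kN_k|P_k|$. For $P=\bigcup_kP_k$ and $\chi=1$, the series in~\eqref{eT} converges whenever $q^{i\beta t}=\exp(2\pi i\sum_kc_k/Q_k)$ with $c_k\in\{0,1\}$. So the $T$-invariant is uncountable for every $0<\beta\le1$, whereas the flows in (ii) have countably many eigenvalues.
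\end{remark}

\bigskip

\section{Profinite extensions of Poisson flows}\label{spoisson}

The goal of this section is the following result.

\begin{theorem}\label{titpfi}
If $P$ is not $\beta$-small, then $M^\beta_{L,S}$ is an ITPFI$_2$ factor.
\end{theorem}

Note that not every ITPFI factor is ITPFI$_2$~\cite{GSW}. We will use that injective type III factors with separable predual are classified by their flows of weights, by the theorems of Connes, Krieger and Haagerup, see~\cite{Ta}. We will also use the following result \cite[Theorem~3.9]{BV}.

\begin{theorem}[Berendschot-Vaes]\label{tBV}
An ergodic flow is the flow of weights of an ITPFI$_2$ factor if and only if it is the tail boundary of a sequence $\{\E(\lambda_j)\}_j$, where the $\lambda_j$ are finite measures on $(0,+\infty)$.
\end{theorem}

The direction of time here agrees with ours: a matrix algebra with weights proportional to $(1,e^{-a})$ contributes the step $(\delta_0+e^{-a}\delta_a)/(1+e^{-a})$.

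In view of these results and Lemma~\ref{lsym}, Theorem~\ref{titpfi} is a consequence of the first part of the next proposition. The second part will be needed in Section~\ref{srange}.

\begin{proposition}\label{psubst}
Let $H$ be a second countable profinite abelian group, $\eta_1,\eta_2,\dots$ finite measures on $\R\times H$, and $B$ the tail boundary of $\{\E(\eta_j)\}_j$. Assume that for every $h\in H$ there is an escaping sequence converging strongly to $\delta_h$ on $L^1(B)$. Then, as an $\R$-space, $B$ is the tail boundary of a sequence $\{\E(\lambda_j)\}_j$, where the $\lambda_j$ are finite measures with compact support in $(0,+\infty)$.

Suppose that $H$ is trivial and an escaping sequence $\{m_k\}_k$ converging strongly to the identity is given. Then the $\lambda_j$ can be constructed inductively in the form $\lambda_j=\kappa_j*m_{k_j}$. Here $\kappa_j$ is a compactly supported finite measure on $\R$ determined by the previous steps, and $k_j$ is any sufficiently large integer.
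\end{proposition}

The idea is to replace each $h\in H$ in the random walk by a measure on $\R$ that approximates it. Such measures do not satisfy the relations of $H$, so cancellations that occur on $\R\times H$ may be lost on $\R$, and the boundary may become larger. The following lemma restores the relations by an additional Poisson factor.

\begin{lemma}\label{lsubst}
In the setting of Proposition~\ref{psubst}, let $U\subset H$ be an open subgroup, $f\in L^1(B)$ a $U$-invariant element, $\kappa$ a compactly supported finite measure on $\R\times H/U$, and $\eps>0$. Then there is a finite measure $\lambda$ with compact support in $(0,+\infty)$ such that
$$
\|\E(\lambda)*f-\E(\kappa)*f\|<\eps\quad\text{and}\quad\|b*\E(\lambda)\|\le\|b*\E(\kappa)\|+\eps\|b\|\ \ \text{for all}\ b\in L^1(\R).
$$
If $H$ is trivial, there is $R>0$ such that we can take $\lambda=(\kappa+R\delta_0)*m_k$ for any sufficiently large $k$.
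\end{lemma}

\bp
Write $H/U$ as a direct product of cyclic groups with generators $c_1U,\dots,c_rU$ of orders $n_1,\dots,n_r$. If $H/U$ is trivial, take $r=n_1=1$. For each $i$ choose an escaping sequence converging strongly to $\delta_{c_i}$, and denote its $k$-th term by $\mu_i$. The index $k$ will be chosen last.

Identifying $H/U$ with $\prod_i\{1,\dots,n_i\}$, lift $\kappa$ to a measure $\tilde\kappa$ on the monoid $\R\times\Z_+^r$. Let $\Psi$ be the contractive homomorphism from the convolution algebra of finite measures on this monoid to that of $\R$ given by
$$
\Psi(\mu\times\delta_a)=\mu*\mu_1^{*a_1}*\dots*\mu_r^{*a_r}.
$$
For $R>0$ put
$$
\lambda=\Psi(\tilde\kappa)+R\sum_i\mu_i^{*n_i},\qquad\theta=\E\Big(R\sum_i\mu_i^{*n_i}\Big).
$$
Then $\E(\lambda)=\Psi(\E(\tilde\kappa))*\theta$.

For $a\in\Z_+^r$ put $|a|=\sum_ia_i$, and let $\bar a$ be the vector of remainders of the $a_i$ modulo $n_i$. By~\eqref{eshift} we have $\|\mu_i^{*n_i}*\theta-\theta\|\le R^{-1/2}$, whence
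$$
\|(\Psi(\delta_{(s,a)})-\Psi(\delta_{(s,\bar a)}))*\theta\|\le|a|R^{-1/2}.
$$
Let $\zeta$ be the image of $\E(\tilde\kappa)$ under $(s,a)\mapsto(s,\bar a)$. Integrating the last inequality we get
$$
\|\E(\lambda)-\Psi(\zeta)*\theta\|\le R^{-1/2}\int|a|\,d\E(\tilde\kappa)=R^{-1/2}\int|a|\,d\tilde\kappa.
$$
The right hand side does not depend on $k$. Fix $R$ such that it is less than $\eps$. The quotient homomorphism $\Z_+^r\to H/U$ is bijective on the set of vectors $\bar a$ and carries $\zeta$ to $\E(\kappa)$. Therefore
$$
\|b*\Psi(\zeta)*\theta\|\le\|\Psi(b*\zeta)\|\le\|b*\zeta\|=\|b*\E(\kappa)\|.
$$
This proves the second inequality of the lemma for every $k$.

Now let $k\to\infty$. On the closed subspace of $U$-invariant elements of $L^1(B)$ the measures $\lambda$ converge strongly to $\kappa+rR\delta_0$, and their total mass is always $\|\kappa\|+rR$. Hence $\E(\lambda)$ converges strongly on this subspace to $\E(\kappa+rR\delta_0)=\E(\kappa)$. Finally, the support of $\lambda$ moves to $+\infty$, since all the exponents occurring in $\tilde\kappa$ are positive.
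\ep

The rest is an approximate intertwining argument, of the kind used for approximately transitive actions in~\cite{CW1,CW2}.

\bp[Proof of Proposition~\ref{psubst}]
Let $\Pi_n\colon L^1(\R\times H)\to L^1(B)$ be the maps described in the Appendix. Choose open subgroups $U_0\supset U_1\supset\dots$ of $H$ with trivial intersection, and let $u_j$ be the normalized Haar measure on $U_j$. Denote by $\gamma_s$ the centered Gaussian distribution of variance $s$. Fix a dense sequence $b_1,b_2,\dots$ in $L^1(\R)$.

We will construct integers $0=n_0<n_1<\dots$, numbers $s_0=1$ and $0<s_j<s_{j-1}/2$, and measures $\lambda_j$. Put
$$
e_j=\gamma_{s_j}\times u_j\in L^1(\R\times H),\quad f_j=\Pi_{n_j}(e_j),\quad\rho_j=\E(\lambda_j),\quad\rho_{i,j}=\rho_{i+1}*\dots*\rho_j,
$$
with $\rho_{j,j}=\delta_0$. Let $F_j$ be the finite set of functions $b_l*\rho_{i,j-1}$ with $l\le j$ and $0\le i<j$. We require that
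\begin{gather}
\|\rho_j*f_j-f_{j-1}\|<2^{-j},\label{eind1}\\
\|b*\rho_j\|<\|b*f_{j-1}\|+2^{-j}\ \ \text{for all}\ b\in F_j.\label{eind2}
\end{gather}

Suppose that the first $j-1$ steps are done. By (B2) we can choose $n_j$ such that the measure $\alpha=\E(\eta_{n_{j-1}+1}+\dots+\eta_{n_j})$ satisfies $\|b*\alpha*e_{j-1}\|<\|b*f_{j-1}\|+2^{-j}$ for all $b\in F_j$. If $s_j$ is small enough, the measure $\mu=\alpha*(\gamma_{s_{j-1}-s_j}\times u_{j-1})$ then satisfies
$$
\|b*\mu\|<\|b*f_{j-1}\|+2^{-j}\ \ \text{for all}\ b\in F_j.
$$
By (B1) we also have $\mu*f_j=f_{j-1}$. As $\mu$ is $U_j$-invariant, we can regard it as a measure on $\R\times H/U_j$ without changing these norms.

On this group $\mu$ is a weak limit of measures $\E(\kappa)$ with compactly supported $\kappa$. Indeed, the set of probability measures that are such limits is closed under convolution. It contains $\alpha$ by truncation and the Gaussian distributions by the central limit theorem. It also contains the uniform distribution $u$ on any finite subgroup, since $\E(Ru)\to u$ as $R\to\infty$. Weak convergence of probability measures implies norm convergence of their convolutions with $f_j$ and with $b$. So we can find $\kappa$ such that the strict inequalities \eqref{eind1} and \eqref{eind2} hold with $\E(\kappa)$ in place of $\rho_j$. Lemma~\ref{lsubst} with sufficiently small $\eps$ now provides $\lambda_j$, and for trivial $H$ it has the stated form.

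By~\eqref{eind1} the limits $f_i'=\lim_j\rho_{i,j}*f_j$ exist. They are probability densities with $\|f_i'-f_i\|\le2^{-i}$ and $f'_i=\rho_{i,j}*f_j'$. Define $\Pi_i'\colon L^1(\R)\to L^1(B)$ by $\Pi'_i(b)=b*f_i'$. These maps are positive and $\R$-equivariant, and they satisfy (B1) for the sequence $\{\rho_j\}_j$. It remains to check (B2) and (B3).

We have $\|b*f_i'\|=\|b*\rho_{i,j}*f_j'\|\le\|b*\rho_{i,j}\|$. On the other hand, by~\eqref{eind2},
$$
\lim_j\|b_l*\rho_{i,j}\|\le\lim_j\|b_l*\rho_{i,j-1}*f_{j-1}\|=\|b_l*f_i'\|.
$$
This proves (B2) on a dense set, and hence everywhere.

The closure of the cone $L^1(\R)_+*f_j$ contains $f_j$ and is invariant under convolution with probability measures on $\R$. By our assumption it is then also invariant under $H$. So it contains the convolution of $f_j$ with every finite positive measure on $\R\times H$. Since $\{e_j\}_j$ is an approximate unit, for $g\in L^1(\R\times H)_+$ we have
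$$
\Pi_n(g)=\lim_j\Pi_n(g*e_j)=\lim_j\E(\eta_{n+1}+\dots+\eta_{n_j})*g*f_j.
$$
Hence $\Pi_n(g)=\lim_ja_j*f_j$ for some $a_j\in L^1(\R)_+$. The norms $\|a_j\|=\|a_j*f_j\|$ are bounded, so also $\Pi_n(g)=\lim_j\Pi_j'(a_j)$. Thus (B3) for the maps $\Pi_j'$ follows from (B3) for the maps $\Pi_n$.
\ep

\bigskip

\section{Factors arising from sets of primes}\label{srange}

We now fix $K$, $L$ and $\beta$ and let $S$ vary. For $\beta>1$ only the factor of type I$_\infty$ occurs. For $\beta\le1$ it occurs as well, and all other factors are of type III.

\begin{theorem}\label{trange}
Let $L$ be an abelian extension of a global field $K$, let $0<\beta\le1$, and let $M$ be a factor of type III with flow of weights $B$. Then $M\cong M^\beta_{L,S}$ for some set $S$ of primes if and only if the following conditions hold:
\enu{i} $M$ is an ITPFI$_2$ factor;
\enu{ii} if $K$ is a function field, then $2\pi/(k\beta\log q)\in T(M)$ for every $k\in\N$ such that $\F_{q^k}\subset L$;
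\enu{iii} if $\beta=1$, then there is an escaping sequence satisfying~\eqref{ethin} that converges strongly to the identity on $L^1(B)$.
\end{theorem}

\bp
Conditions (i) and (iii) are necessary by Theorem~\ref{titpfi} and Lemma~\ref{lsym}. Condition (ii) follows from~\eqref{eT} applied to the characters of $\Gal(\F_{q^k}K/K)$.

Conversely, assume that the conditions hold, and put $w(t)=t^{-1}e^{(1/\beta-1)t}$. By Theorem~\ref{tBV}, $B$ is the tail boundary of compound Poisson distributions with positive steps. There is an escaping sequence $\{m_k\}_k$ converging strongly to the identity. For $\beta<1$ we get it from Lemma~\ref{lescape}, and for $\beta=1$ we take the one in (iii). For any compactly supported finite measure $\kappa$ and any $c>0$ we have
$$
\sup_{t\ge1}\frac{(\kappa*m_k)([t-c,t+c])}{w(t)}\to0\ \ \text{as}\ \ k\to\infty.
$$
For $\beta<1$ this holds because $w(t)\to\infty$, and for $\beta=1$ it follows from~\eqref{ethin}. Hence, by the second part of Proposition~\ref{psubst}, we can present $B$ as the tail boundary of $\{\E(\lambda_j)\}_j$ with the following freedom. At the $j$-th step the mass $R_j=\|\lambda_j\|=\|\kappa_j\|$ is determined first. After that we may choose any positive numbers $c_j$, $\eps_j$, $T_j$ and require that
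\begin{equation}\label{espread}
\supp\lambda_j\subset[T_j+c_j,+\infty)\quad\text{and}\quad\lambda_j([t-c_j,t+c_j])\le\eps_jw(t)\ \ \text{for}\ t\ge1.
\end{equation}

To choose these numbers, write $L$ as the union of finite extensions $E_1\subset E_2\subset\dots$ of $K$. We introduce finite sets of primes, which we call cells of level $j$.

If $K$ is a number field, put $c_j=1$ and $d_j=2^{-j}(R_j+1)^{-1}$. For $t\in d_j\Z$ the cell at $t$ consists of the primes that split completely in $E_j$ and satisfy $t\le\ell_\pp<t+d_j$.

If $K$ is a function field, let $d_i$ be $\beta\log q$ times the degree over $\F_q$ of the constant field of $E_i$, and put $c_j=d_j$. For $i\le j$ and $t\in d_i\Z$ the $i$-th cell at $t$ consists of the primes that split completely in $E_i$ and satisfy $\ell_\pp=t$.

By the Chebotarev density theorem (for function fields see \cite[Corollary~2.3]{NR}), the number of primes in a cell of level $j$ at $t$ is at least a constant multiple of $e^{t/\beta}/t$ for large $t$. So we can choose $\eps_j$ and $T_j\ge1$ such that the sum of $x_\pp$ over any cell of level $j$ at any point $t\ge T_j$ is at least $\eps_jw(t)$. Increasing $T_j$, we also arrange that
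\begin{equation}\label{efar}
T_j>c_{j-1}+\max\supp\lambda_{j-1},\qquad(R_j+1)e^{-T_j}\le2^{-j},\qquad\sum_{t\ge T_j}e^{-t}\le2^{-j}.
\end{equation}
Here the first condition is omitted for $j=1$, and the sum is over the points $t$ that carry a cell of level $j$. This completes the construction of the measures $\lambda_j$.

Next we round these measures. For a number field let $\theta_j(s)$ be the largest point of $d_j\Z$ not exceeding $s$. For a function field, condition (ii) and Lemma~\ref{leigen} give
$$
\sum_j\int\dist(s,d_i\Z)^2d\lambda_j(s)<\infty\ \ \text{for every}\ i.
$$
Hence there are indices $i(j)\le j$ tending to infinity so slowly that this sum remains finite when $d_i$ is replaced by $d_{i(j)}$. Let $\theta_j(s)$ be a point of $d_{i(j)}\Z$ nearest to $s$, and from now on use only the $i(j)$-th cells at level $j$. In both cases
$$
\sum_j\int|\theta_j(s)-s|^2d\lambda_j(s)<\infty.
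$$

The measure $\theta_{j*}\lambda_j$ has finitely many atoms. By~\eqref{espread} each atom $t$ satisfies $t\ge T_j$ and has mass at most $\eps_jw(t)$. Every prime in the cell at $t$ has $x_\pp\le e^{-t}$. So this cell has a subset over which the sum of $x_\pp$ differs from the mass of the atom by at most $e^{-t}$. Let $P_j$ be the union of these subsets, and put $\lambda_j'=\sum_{\pp\in P_j}x_\pp\delta_{\ell_\pp}$. By~\eqref{efar} the finite sets $P_j$ are disjoint, and
$$
\|\theta_{j*}\lambda_j'-\theta_{j*}\lambda_j\|\le2^{-j}.
$$
In particular, $\|\lambda_j'\|\le R_j+1$. The integral $\int|\theta_j(s)-s|^2d\lambda_j'(s)$ vanishes for a function field and is at most $(R_j+1)d_j^2\le2^{-j}$ for a number field. Finally, let $\eta_\pp$ be the measures~\eqref{elevy} with trivial $H$. Since $x_\pp\le e^{-T_j}\le1/2$ on $P_j$,
$$
\Big\|\sum_{\pp\in P_j}\eta_\pp-\lambda_j'\Big\|\le\sum_{\pp\in P_j}x_\pp^2\le(R_j+1)e^{-T_j}\le2^{-j}.
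$$
By Lemma~\ref{lperturb}, the compound Poisson distributions defined by each of the sequences
$$
\lambda_j,\qquad\theta_{j*}\lambda_j,\qquad\theta_{j*}\lambda_j',\qquad\lambda'_j,\qquad\sum_{\pp\in P_j}\eta_\pp
$$
have the same tail boundary $B$.

Let $S$ be the complement of $P=\bigcup_jP_j$. The set $P$ is not $\beta$-small, since otherwise $B$ would be the translation flow on $\R$ by Lemma~\ref{lperturb}(a). For every $i$, all but finitely many primes in $P$ split completely in $E_i$. Hence $L\subset K_\beta$ and $H$ is trivial. It follows that $M^\beta_{L,S}$ is an injective type III factor with flow of weights $B$, so it is isomorphic to $M$.
\ep

Condition (iii) has a concrete consequence. The argument is in the spirit of Aaronson's results relating recurrence to the size of the eigenvalue group~\cite{Aa}.

\begin{corollary}\label{cdim}
If $\sum_{\pp\in P}N(\pp)^{-1}=\infty$, then $T(M^1_{L,S})$ has Hausdorff dimension zero.
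\end{corollary}

\bp
The group $T=T(M^1_{L,S})$ is Borel by~\eqref{eT}. If its dimension is positive, then by Frostman's lemma it carries a compactly supported probability measure $\tau$ such that $\tau(I)\le C|I|^a$ for all intervals $I$, with some $0<a<1$. Let $\{m_k\}_k$ be as in (iii). Pairing with eigenfunctions we see that $\hat m_k\to1$ pointwise on $T$. Hence
\begin{equation}\label{eone}
\int|\hat\tau|^2dm_k=\iint\hat m_k(t-t')\,d\tau(t)\,d\tau(t')\to1.
\end{equation}
On the other hand, for every bounded function $g$,
$$
\int e^{-s^2/N^2}|\widehat{g\tau}(s)|^2ds\le\sqrt\pi N\|g\|_\infty^2\iint e^{-N^2(t-t')^2/4}d\tau(t)\,d\tau(t')=O(N^{1-a}).
$$
So $\int_0^N(|\hat\tau|^2+|\hat\tau'|^2)\,ds=O(N^{1-a})$. The maximum $a_n$ of $|\hat\tau|^2$ on $[n,n+1]$ is at most $2\int_n^{n+1}(|\hat\tau|^2+|\hat\tau'|^2)\,ds$, whence $\sum_{n\ge1}a_n/n<\infty$. Together with~\eqref{ethin} this gives $\int|\hat\tau|^2dm_k\to0$, contradicting~\eqref{eone}.
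\ep

To see that (iii) does not follow from the other conditions, take $c>0$ and consider the tail boundary of the measures $\E(\delta_{2^{j^2}c})$, $j\ge1$. It is the flow of weights of an ITPFI$_2$ factor $M$. By Lemma~\ref{leigen}, $2\pi\alpha/c\in T(M)$ if and only if $\sum_j\dist(2^{j^2}\alpha,\Z)^2<\infty$. This fails for $\alpha=1/3$, so $M$ is of type III. It holds whenever the binary digits of $\alpha$ in positions $j^2+1,\dots,j^2+j$ vanish for all $j$, and these numbers form a set of Hausdorff dimension $1/2$. Thus $M$ does not occur at $\beta=1$ for any $K$, $L$ and $S$. Yet it satisfies (i) and (ii) for every number field, and also for a function field with $L=K$ if $c=\log q$.

\smallskip

We finish by returning to the case $L=K=\Q$. Boca and Zaharescu~\cite{BZ} call a subgroup of $\R$ $\beta$-representable if it equals $T(M^\beta_{\Q,S})$ for some $S$. They proved that $\beta_0$-representable groups are $\beta$-representable when $\beta_0>0.07$ and $0<\beta<\beta_0$. For $0.535<\beta<1$ they also proved that $\beta$-representability is preserved by a restricted range of homotheties. Theorem~\ref{trange} and the above example give the following.

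\begin{corollary}
For every $0<\beta<1$ the $\beta$-representable groups are exactly the $T$-invariants of ITPFI$_2$ factors. This class is independent of $\beta$, is invariant under all homotheties, and is strictly larger than the class of $1$-representable groups.
\end{corollary}

Here the invariance under homotheties holds because the class of flows in Theorem~\ref{tBV} is invariant under rescaling of time by positive constants.

\bigskip

\appendix

\section{Tail boundary}

Let $\Gamma$ be a second countable locally compact abelian group, written additively, and let $\rho_1,\rho_2,\dots$ be probability measures on $\Gamma$. Put $\rho_{i,j}=\rho_{i+1}*\dots*\rho_j$. The tail boundary of this sequence, called the Poisson boundary in~\cite{CW2}, is an ergodic non-singular $\Gamma$-space $B$. The space $L^\infty(B)$ consists of the bounded harmonic sequences, that is, the bounded sequences $\varphi_j\in L^\infty(\Gamma)$, $j\ge0$, such that $\varphi_{j-1}(a)=\int\varphi_j(a+b)\,d\rho_j(b)$.

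We view $L^1(B)$ as the space of absolutely continuous measures, so $\Gamma$ acts on it continuously by positive isometries. It is the inductive limit of copies of $L^1(\Gamma)$ under convolution by the $\rho_j$. In other words, there are positive $\Gamma$-equivariant maps $\Pi_j\colon L^1(\Gamma)\to L^1(B)$, $j\ge0$, such that
\begin{itemize}
\item[(B1)] $\Pi_i(f)=\Pi_j(\rho_{i,j}*f)$ for $i<j$;
\item[(B2)] $\|\Pi_i(f)\|=\lim_j\|\rho_{i,j}*f\|$;
\item[(B3)] $\bigcup_j\Pi_j(L^1(\Gamma)_+)$ is dense in $L^1(B)_+$.
\end{itemize}
These properties determine $L^1(B)$ up to an equivariant isometric order isomorphism, so they characterize the $\Gamma$-space $B$. The first three lemmas below are standard, see \cite{CW2,BV}.

\begin{lemma}\label{lmackey}
Let $\Omega=\prod_j\Omega_j$ be a product of countable probability spaces without null points, and let $\xi_j\colon\Omega_j\to\Gamma$ have distribution $\rho_j$. Declare $(a,v)$ and $(a',v')$ in $\Gamma\times\Omega$ equivalent if $v_j=v_j'$ for all large $j$ and $a'-a=\sum_j(\xi_j(v_j)-\xi_j(v_j'))$. Then the space of ergodic components of this relation is $B$.
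\end{lemma}

\bp
Integrating a bounded invariant function over the coordinates $v_k$, $k>j$, we get a function of the form $\varphi_j(a+\xi_1(v_1)+\dots+\xi_j(v_j))$, and the sequence $\{\varphi_j\}_j$ is harmonic. By the martingale convergence theorem this is an equivariant unital order isomorphism onto the space of bounded harmonic sequences.
\ep

\begin{lemma}\label{leigen}
A character $\omega$ of $\Gamma$ is an $L^\infty$-eigenvalue of $B$ if and only if $\prod_{j>i}|\int\omega\,d\rho_j|>0$ for some $i$. For $\rho_j=\E(\eta_j)$ this means that $\sum_j\int|1-\omega|^2d\eta_j<\infty$.
\end{lemma}

\bp
The eigenfunctions are the nonzero bounded sequences $\varphi_j=c_j\omega$ with $c_{j-1}=c_j\int\omega\,d\rho_j$. This gives the first statement. The second follows from $|\int\omega\,d\E(\eta)|=\exp(-\frac12\int|1-\omega|^2d\eta)$.
\ep

\begin{lemma}\label{lperturb}
Let $\eta_j$ and $\eta_j'$ be finite measures on $\R$. The sequences $\rho_j=\E(\eta_j)$ and $\rho_j'=\E(\eta_j')$ have isomorphic tail boundaries in each of the following cases:
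\enu{a} $\sum_j\|\eta_j-\eta_j'\|<\infty$;
\enu{b} $\eta_j'=\theta_{j*}\eta_j$ for Borel maps $\theta_j$ such that $\sum_j\int|\theta_j(s)-s|^2d\eta_j(s)<\infty$.
\end{lemma}

\bp
In both cases there are independent pairs $(\xi_j,\xi_j')$ of random variables with marginals $\rho_j$ and $\rho'_j$, and constants $c_j$, such that $\sum_j(\xi_j-\xi_j'-c_j)$ converges almost surely. In case (a) this follows from $\|\rho_j-\rho_j'\|\le2\|\eta_j-\eta_j'\|$ and the Borel-Cantelli lemma. In case (b) let $\xi_j$ and $\xi'_j$ be the sums of $s$ and of $\theta_j(s)$ over the same Poisson process of intensity $\eta_j$. Then the variances of $\xi_j-\xi_j'$ are the summable integrals in (b).

Translating the measures $\rho_j'$ only composes the corresponding maps $\Pi_j'$ with translations, so we may assume that $c_j=0$. Then, by continuity of translations and dominated convergence,
$$
\sup_{j>i}\|(\rho_{i,j}-\rho'_{i,j})*f\|\to0\ \ \text{as}\ \ i\to\infty
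$$
for every $f\in L^1(\R)$. It follows that the limit $\lim_j\Pi_j'(\rho_{i,j}*f)$ exists, and by (B2) its norm is at most $\|\Pi_i(f)\|$. Sending $\Pi_i(f)$ to this limit defines a positive equivariant contraction. The same estimate shows that the analogous map in the opposite direction is its inverse.
\ep

The next lemma expresses the familiar fact that a Poisson process of large intensity hardly changes when one random point is added to it.

\begin{lemma}\label{lpoisson}
For every probability measure $m$ on $\Gamma$ and every $R>0$ we have
\begin{equation}\label{eshift}
\|m*\E(Rm)-\E(Rm)\|\le R^{-1/2}.
\end{equation}
Assume that $\rho_j=\E(\eta_j)$, and that $\kappa_k$ are positive measures with $\kappa_k\le\eta_1+\dots+\eta_{n_k}$ and $\|\kappa_k\|\to\infty$. Then $\kappa_k/\|\kappa_k\|$ converges strongly to the identity on $L^1(B)$.
\end{lemma}

\bp
Put $p_n=e^{-R}R^n/n!$ and $p_{-1}=0$. The left hand side of~\eqref{eshift} is at most $\sum_n|p_{n-1}-p_n|=\sum_np_n|n/R-1|$, and this is at most $R^{-1/2}$ by the Cauchy-Schwarz inequality.

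It suffices to prove the second statement on elements $\Pi_i(f)$. Removing from $\kappa_k$ a part of mass at most $\|\eta_1+\dots+\eta_i\|$, we may assume that $\kappa_k\le\eta_{i+1}+\dots+\eta_{n_k}$. This changes the normalized measures by $o(1)$ in norm. Now $\E(\kappa_k)$ is a convolution factor of $\rho_{i,n_k}$. So by (B1) and~\eqref{eshift}, convolution with $\kappa_k/\|\kappa_k\|$ moves $\Pi_i(f)$ by at most $\|\kappa_k\|^{-1/2}\|f\|$.
\ep

\begin{lemma}\label{lescape}
Let $B$ be the tail boundary of $\{\E(\eta_j)\}_j$, where the $\eta_j$ are finite measures on $(0,+\infty)$. If $B$ is not the translation flow on $\R$, then there is an escaping sequence converging strongly to the identity on $L^1(B)$.
\end{lemma}

\bp
Put $\eta=\sum_j\eta_j$. Suppose first that $\eta([d,+\infty))=\infty$ for some $d>0$. By Lemma~\ref{lpoisson} the identity is a strong limit of compactly supported probability measures on $[d,+\infty)$. Their $n$-th convolution powers also converge to the identity and are supported on $[nd,+\infty)$. A diagonal argument gives the required sequence.

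Otherwise $\eta$ is finite outside every neighbourhood of zero, and by Lemma~\ref{lperturb}(a) we may assume that it is concentrated on $(0,1]$. If $\int s^2d\eta$ were finite, Lemma~\ref{lperturb}(b) with $\theta_j=0$ would show that $B$ is the translation flow. So the integral is infinite. For any $i$ and any $v,d>0$ we can therefore find $n$ and a measure $\kappa\le\eta_{i+1}+\dots+\eta_n$ on $(0,d]$ with $\int s^2d\kappa=v$. As $d\to0$, the centered distributions $\E(\kappa)$ converge weakly to the Gaussian distribution $\gamma_v$ of variance $v$. Hence $\|\Pi_i(f)\|\le\|\gamma_v*f\|$ by (B2). Letting $v\to\infty$ we get $\|\Pi_i(f)\|\le|\int f|$. Thus $B$ is a point, and any escaping sequence will do.
\ep

\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, \emph{The eigenvalues of non-singular transformations}, Israel J. Math. {\bf 45} (1983), 297--312.

\bibitem{BV} T. Berendschot and S. Vaes, \emph{Bernoulli actions of type III$_0$ with prescribed associated flow}, J. Inst. Math. Jussieu {\bf 23} (2024); arXiv:2106.02471.

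\bibitem{BZ} F. P. Boca and A. Zaharescu, \emph{Factors of type III and the distribution of prime numbers}, Proc. London Math. Soc. (3) {\bf 80} (2000), 145--178; arXiv:2212.14080.

\bibitem{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) {\bf 1} (1995), 411--457.

\bibitem{CT} A. Connes and M. Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. {\bf 29} (1977), 473--575.

\bibitem{CW1} A. Connes and E. J. Woods, \emph{Approximately transitive flows and ITPFI factors}, Ergodic Theory Dynam. Systems {\bf 5} (1985), 203--236.

\bibitem{CW2} A. Connes and E. J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. {\bf 137} (1989), 225--243.

\bibitem{CM} C. Consani and M. Marcolli, \emph{Quantum statistical mechanics over function fields}, J. Number Theory {\bf 123} (2007), 487--528.

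\bibitem{GH} T. Giordano and D. Handelman, \emph{Matrix-valued random walks and variations on property AT}, M\"unster J. Math. {\bf 1} (2008), 15--72.

\bibitem{GS} T. Giordano and G. Skandalis, \emph{On infinite tensor products of factors of type I$_2$}, Ergodic Theory Dynam. Systems {\bf 5} (1985), 565--586.

\bibitem{GSW} T. Giordano, G. Skandalis and E. J. Woods, \emph{On the computation of invariants for ITPFI factors}, J. Operator Theory {\bf 15} (1986), 83--107.

\bibitem{HP} E. Ha and F. Paugam, \emph{Bost-Connes-Marcolli systems for Shimura varieties. I}, Int. Math. Res. Pap. (2005), no.~5, 237--286.

\bibitem{Ja} B. Jacob, \emph{Bost-Connes type systems for function fields}, J. Noncommut. Geom. {\bf 1} (2007), 141--211.

\bibitem{LLN} M. Laca, N. S. Larsen and S. Neshveyev, \emph{On Bost-Connes type systems for number fields}, J. Number Theory {\bf 129} (2009), 325--338.

\bibitem{N1} S. Neshveyev, \emph{Ergodicity of the action of the positive rationals on the group of finite adeles and the Bost-Connes phase transition theorem}, Proc. Amer. Math. Soc. {\bf 130} (2002), 2999--3003.

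\bibitem{N2} S. Neshveyev, \emph{Von Neumann algebras arising from Bost-Connes type systems}, Int. Math. Res. Not. (2011), no.~1, 217--236.

\bibitem{N3} S. Neshveyev, \emph{KMS states on the C$^*$-algebras of non-principal groupoids}, J. Operator Theory {\bf 70} (2013), 513--530.

\bibitem{NR} S. Neshveyev and S. Rustad, \emph{Bost-Connes systems associated with function fields}, J. Noncommut. Geom. {\bf 8} (2014), 275--301; arXiv:1112.5826.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras III}, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
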